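\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\minrk}{minrk}
\DeclareMathOperator{\adj}{adj}

\title{Almost all graphs have no short low-degree index code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that, for each fixed $d$, the best rate of an index code for the random graph $G(n,1/2)$ whose decoders are polynomials of degree at most $d$ is $\Theta(n/\log n)$. The encoder, the alphabet and the field are arbitrary.
\end{abstract}
\maketitle

\section{Introduction}

In the \emph{index coding} problem of Birk and Kol [\ref{bk}], a sender holds a word $x \in S^n$ over an alphabet $S$ of size $q \ge 2$, and there is a receiver at each vertex of a graph $G$ on $[n]=\{1,\dotsc,n\}$. Receiver $i$ wants $x_i$, and already knows $x_j$ for each $j$ in its neighbourhood $N(i)$. An \emph{index code} for $G$ is a function $E$ on $S^n$ such that, for every $i$, the symbol $x_i$ is determined by $E(x)$ and $(x_j \colon j \in N(i))$. Its \emph{length} is $\ell = \log |E(S^n)|$ and its \emph{rate} is $\ell/\log q$, where $\log$ means $\log_2$. For $d \ge 1$, we say that the code has \emph{degree at most $d$} if $S$ is a subset of some field $\bF$ and, for each value $b$ of $E$ and each $i$, there is a polynomial $p_{b,i} \in \bF[x_j \colon j \in N(i)]$ of total degree at most $d$ such that
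\[ x_i = p_{E(x),i}(x) \qquad \text{for all } x \in S^n. \]
Nothing is assumed about the encoder $E$, or about how $p_{b,i}$ depends on $b$. Linear codes, with one field element as each symbol, have degree $1$.

Lubetzky and Stav [\ref{ls}] asked how short an index code for the random graph $G(n,1/2)$ can be. Partitioning the vertices into cliques and sending one parity for each gives rate $(1+o(1))n/(2\log n)$, by [\ref{bollobas}]. In degree $1$ the question is well understood. Bar-Yossef et al.\ [\ref{bbjk}] showed that the optimum is then governed by the \emph{minrank} of the graph. Haviv and Langberg [\ref{hl}] bounded the minrank of $G(n,1/2)$ over a fixed finite field below by $\Omega(\sqrt n)$, and Golovnev, Regev and Weinstein [\ref{grw}] found its order to be $n/\log n$. Alon et al.\ [\ref{abgmm}] extended this to arbitrary fields; we understand that Nelson obtained such an extension independently.

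These results do not extend automatically to nonlinear decoding, since there are graphs on which nonlinear codes beat linear ones by a polynomial factor [\ref{ls}]. For unrestricted codes on $G(n,1/2)$, the independence number gives a lower bound of order $\log n$. We know of no better published bound even for quadratic decoders. Our main result is the following.

\begin{theorem}\label{main}
Let $n$ be sufficiently large, let $1/n \le p < 1$, and let $\lambda = \lceil 256 \log n/\log(1/p)\rceil$. With probability at least $1-n^{-4}$, the following holds for all $d \ge 1$, all $q \ge 2$ and all fields at once. Every index code for $G(n,p)$ of degree at most $d$ on an alphabet of size $q$ has length at least
\[ \frac{n}{\lambda}\,\max\left\{\frac{1}{(d+1)4^d},\ \log\frac{q}{d}\right\}. \]
\end{theorem}

If $q \ge d^2$ then $\log(q/d) \ge \tfrac12\log q$, and otherwise $\log q < 2\log d$. The theorem therefore answers the question of Lubetzky and Stav, up to a constant factor, in every bounded degree.

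\begin{corollary}\label{cor}
For each fixed $d$, asymptotically almost surely, the infimum of the rates of index codes of degree at most $d$ for $G(n,1/2)$ is $\Theta(n/\log n)$.
\end{corollary}

The degree may also grow. For fixed $\varepsilon>0$, binary codes of degree at most $(\tfrac12-\varepsilon)\log n$ need length $n^{2\varepsilon-o(1)}$, and codes of degree at most $q^{1-\varepsilon}$ need rate $\Omega(\varepsilon n/\log n)$. We do not settle the question for unrestricted decoders; Section~\ref{last} describes what remains.

The proof starts from a count of zero-patterns over all fields, which shows that a low-rank matrix supported on a random graph has no large matching of nonzero entries. On a small alphabet, we deduce that the decoders of a short code have few disjoint monomials of top degree, so that their degree drops when a few symbols are fixed. On a large alphabet, we apply B\'ezout's inequality to the decoding equations. This second argument compares length with minrank for every graph.

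\section{Zero-Patterns and Matchings}

A matrix $M \in \bF^{n \times n}$ is \emph{supported on $G$} if $M_{ij} = 0$ whenever $i$ and $j$ are distinct and nonadjacent. A \emph{matching} in $M$ is a set of nonzero entries, no two in the same row or column. For a positive integer $\lambda$, call $G$ \emph{$\lambda$-generic} if, over every field, every matrix that is supported on $G$ and has a matching of size $t$ has rank at least $t/\lambda$.

Given $f_1,\dotsc,f_N \in \bZ[y_1,\dotsc,y_m]$, a \emph{pattern} is a set of the form $\{i \colon f_i(y) \ne 0\}$, where $y \in \bF^m$ and $\bF$ is any field. We use the following theorem of Nelson [\ref{nelson}, Theorem 2.1], which is a field-independent form of a bound of R\'onyai, Babai and Ganapathy [\ref{rbg}].

\begin{theorem}[Nelson]\label{patterns}
Suppose that $f_1,\dotsc,f_N \in \bZ[y_1,\dotsc,y_m]$ have degrees at most $D$ and coefficients of absolute value at most $c$. Their number of patterns is at most any integer $K$ for which
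\[ K > \tbinom{ND+m}{m}\left(\log(3K) + N\log(c(eN)^D)\right). \]
\end{theorem}

The next theorem is proved by the sparse-basis method of [\ref{grw}], combined with zero-patterns as in [\ref{abgmm}]. Those papers treat the matching formed by the main diagonal, whereas we need all matchings.

\begin{theorem}\label{generic}
With $n$, $p$ and $\lambda$ as in Theorem~\ref{main}, the graph $G(n,p)$ is $\lambda$-generic with probability at least $1-n^{-4}$.
\end{theorem}
\begin{proof}
Suppose that $G$ is not $\lambda$-generic. Take a matrix and a matching that witness this, keep only the rows and columns of the matching, and order them so that the matching is the diagonal. Among the nonempty principal submatrices of the result, let $M$ minimise the ratio of rank to size. Say that $M$ is $t \times t$, has rank $r \ge 1$, and has $s$ nonzero entries. Then $t > \lambda r$.

Join distinct $a,b \in [t]$ if $M_{ab}$ or $M_{ba}$ is nonzero. This graph has at most $s-t$ edges, and its independent sets have size at most $r$. Tur\'an's theorem gives $r \ge t^2/(2(s-t)+t)$, so $s \ge t^2/(2r)$. Setting $m = \lfloor 4sr/t\rfloor$ and using $\lambda \ge 4$, we have
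\begin{equation}\label{params}
m \ge 2t, \qquad s \ge 2t, \qquad s \ge \lambda m/4.
\end{equation}

Next we find sparse bases. Let $w_a$ be the number of nonzero entries in row $a$ plus the number in column $a$, and reorder the indices so that $w_1 \le \dotsb \le w_t$. Let $B = \{b_1 < \dotsb < b_r\}$ index the greedily chosen basis of the rows. The first $b_h-1$ rows have rank $h-1$, so the choice of $M$ gives $h-1 \ge (b_h-1)r/t$. Hence $w_{b_h} \le w_{\lceil y\rceil}$ whenever $(h-1)t/r < y \le ht/r$. Integrating over $y$ gives
\[ \sum_{b \in B} w_b \le \frac rt\sum_{a=1}^t w_a = \frac{2sr}{t}. \]
The same holds for the greedy basis $B'$ of the columns. Thus the rows in $B$ and the columns in $B'$ together contain at most $m$ nonzero entries.

Fix $t$, $r$ and $s$. We count the possible supports of $M$, regarded as subsets of $[n]^2$. There are at most $n^{2t}$ choices for the ordered lists of rows and columns of $M$, and at most $n^{2t}$ choices for $B$ and $B'$. There are at most $(n^2+1)^m \le n^{3m}$ choices for the positions of the nonzero entries in the basis rows and columns. The matrix $A = M[B,B']$ is nonsingular, and
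\[ \det(A)\, M = M[[t],B']\ \adj(A)\ M[B,[t]]. \]
So, once these choices are made, the support of $M$ is a pattern of a fixed list of at most $n^2$ integer polynomials in $m$ variables. Each is a signed sum of at most $r^2(r-1)! \le n^{n+1}$ monomials of degree $r+1 \le n+1$. For large $n$, the right-hand side in Theorem~\ref{patterns} is at most $n^{4m}(\log(3K)+n^4)$, and as $m \ge 2$ we may take $K = n^{7m}$. By (\ref{params}) there are at most $n^{12m}$ possible supports in all.

At most $t$ positions of such a support lie on the diagonal of $[n]^2$. The others force at least $(s-t)/2 \ge s/4$ specified edges to be present in $G$. In $G(n,p)$ this has probability at most $p^{s/4} \le p^{\lambda m/16} \le n^{-16m}$. Each triple $(t,r,s)$ therefore contributes probability at most $n^{-4m} \le n^{-8}$, and there are at most $n^4$ triples.
\end{proof}

\section{Small Alphabets}

A \emph{system of degree $d$ on $G$} is a tuple $(p_1,\dotsc,p_n)$ of polynomials of degree at most $d$ over a field $\bF$, where $p_i$ involves only the variables $x_j$ with $j \in N(i)$. A \emph{fixed point} of the system is a point $x$ with $x_i = p_i(x)$ for all $i$.

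\begin{theorem}\label{small}
Let $G$ be a $\lambda$-generic graph on $[n]$, and let $S$ be a finite subset of a field $\bF$ with $|S| \ge 2$. If a proportion $\delta>0$ of the points of $S^n$ are fixed points of a system of degree $d$ on $G$ over $\bF$, then
\[ n \le (d+1)4^d\lambda\log(1/\delta). \]
\end{theorem}

We need two lemmas. In both, $G$ is $\lambda$-generic, and we take $0^0=1$.

\begin{lemma}\label{linear}
Let $M \in \bF^{n\times n}$ be supported on $G$ and have a matching of size $t$. Let $z \in \bF^n$ have independent random coordinates, none of which takes any one value with probability greater than $\tfrac12$. If $w$ is the number of nonzero coordinates of $Mz$, then
\[ \bE\, u^{w/\lambda} \le \left(\frac{1+u}{2}\right)^{t/\lambda} \qquad\text{for all } u \in [0,1]. \]
\end{lemma}
\begin{proof}
Let $I$ be the set of rows of the matching. For $J \subseteq I$, replacing the rows outside $J$ by zero gives a matrix supported on $G$ with a matching of size $|J|$. So the rows in $J$ have rank at least $|J|/\lambda$. By the matroid partition theorem [\ref{edmonds}], this condition implies that $I$ can be partitioned into sets $I_1,\dotsc,I_\lambda$, possibly empty, of linearly independent rows.

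If $J$ is a set of independent rows, then $(Mz)_J = 0$ with probability at most $2^{-|J|}$. This is Odlyzko's observation [\ref{odlyzko}]: choose $|J|$ columns on which these rows are nonsingular, and condition on the other coordinates of $z$. Let $w_a$ count the nonzero coordinates of $Mz$ in $I_a$. Expanding the product below and applying the observation to each term, we get
\[ \bE\, u^{w_a} = \bE\prod_{i \in I_a}\left(u + (1-u)\mathbf 1_{(Mz)_i=0}\right) \le \left(u+\frac{1-u}{2}\right)^{|I_a|}. \]
Since $w \ge w_1+\dotsb+w_\lambda$, H\"older's inequality gives
\[ \bE\, u^{w/\lambda} \le \prod_{a=1}^\lambda\left(\bE\, u^{w_a}\right)^{1/\lambda} \le \left(\frac{1+u}{2}\right)^{t/\lambda}. \qedhere \]
\end{proof}

The bound in Lemma~\ref{linear} has the same form as the quantity that it bounds, so it can be iterated. This is why the next lemma loses only one factor of $\lambda$, whatever the degree. Decoupling, and the alternative between many disjoint monomials and a small set meeting them all, are standard in the study of a single polynomial; see [\ref{ctv}] and [\ref{rv}].

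\begin{lemma}\label{disjoint}
Let $I \subseteq W \subseteq [n]$ and $k \ge 1$. For $i \in I$, let $f_i$ be a multilinear polynomial over $\bF$ of degree at most $k$ in the variables $y_j$ with $j \in W \cap (N(i)\cup\{i\})$. Suppose that there are pairwise disjoint $k$-element sets $A_i$, for $i \in I$, such that $\prod_{j \in A_i}y_j$ has a nonzero coefficient in $f_i$. If all the $f_i$ vanish on a set $C \subseteq \{0,1\}^W$ of density at least $\delta>0$, then
\[ |I| \le 4^k\lambda\ln(1/\delta). \]
\end{lemma}
\begin{proof}
We may assume that $I$ is nonempty. Write $A_i = \{j_1(i),\dotsc,j_k(i)\}$, and partition $W$ into blocks $V_1,\dotsc,V_k$ so that $j_h(i) \in V_h$ for all $h$ and $i$. Let $y^0,y^1$ be independent uniform points of $\{0,1\}^W$. For $\sigma \in \{0,1\}^k$, let $y^\sigma$ be the point that agrees with $y^{\sigma_h}$ on $V_h$ for each $h$. Applying the Cauchy--Schwarz inequality once for each block gives
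\begin{equation}\label{box}
\Pr\left(y^\sigma \in C \text{ for all } \sigma\right) \ge \delta^{2^k}.
\end{equation}

Let $T_i$ be the sum of the terms of $f_i$ that have exactly one variable in each block, and let $z = y^0-y^1 \in \bF^W$. Every other monomial of $f_i$ misses some block, so
\[ \sum_{\sigma}(-1)^{\sigma_1+\dotsb+\sigma_k}f_i(y^\sigma) = T_i(z). \]
In particular, the event in (\ref{box}) implies that $T_i(z)=0$ for all $i \in I$. In every characteristic, the coordinates of $z$ are independent and take no value with probability greater than $\tfrac12$.

For $0 \le h \le k$, regard $T_i$ as a polynomial in the variables of the first $h$ blocks, and let $T_i^h$ be the coefficient of $z_{j_1(i)}\dotsm z_{j_h(i)}$. This is a multilinear form in the remaining blocks. Let $w_h$ be the number of $i \in I$ for which $T_i^h(z) \ne 0$. We have $T_i^0 = T_i$, while $T_i^k$ is a nonzero constant, so $w_k = |I|$.

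Let $h \ge 1$, and condition on the coordinates of $z$ in $V_{h+1},\dotsc,V_k$. Then
\[ T_i^{h-1}(z) = \sum_{j \in V_h}M_{ij}z_j \qquad (i \in I) \]
for a fixed matrix $M$, which we extend by zeros to an $n \times n$ matrix. It is supported on $G$, because $f_i$ involves only variables indexed by $N(i)\cup\{i\}$. Also $M_{i,j_h(i)} = T_i^h(z)$, so $M$ has a matching of size $w_h$.

Put $u_h = 1-2^{-h}$, so that $u_0 = 0$ and $u_h = (1+u_{h-1})/2$. Applying Lemma~\ref{linear} and removing the conditioning gives $\bE\,u_{h-1}^{w_{h-1}/\lambda} \le \bE\,u_h^{w_h/\lambda}$. These inequalities, for $h = 1,\dotsc,k$, combine with (\ref{box}) to give
\[ \delta^{2^k} \le \Pr(w_0=0) = \bE\,u_0^{w_0/\lambda} \le (1-2^{-k})^{|I|/\lambda} \le \exp\left(-\frac{|I|}{2^k\lambda}\right), \]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
We first pass to two symbols. Independently for each $i$, choose a uniformly random ordered pair $(a_i,b_i)$ of distinct elements of $S$. If $y$ is uniform in $\{0,1\}^n$, then the point $x$ with $x_i = a_i+(b_i-a_i)y_i$ is uniform in $S^n$. We can therefore fix the pairs so that $x$ is a fixed point for a proportion at least $\delta$ of all $y$. Express $x_i-p_i(x)$ in terms of $y$ and reduce using $y_j^2=y_j$. This gives multilinear polynomials of degree at most $d$ of the form
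\begin{equation}\label{form}
f_i = (b_i-a_i)y_i + (\text{a polynomial in the $y_j$ with $j \in N(i)$}),
\end{equation}
whose common zeros in $\{0,1\}^n$ have density at least $\delta$.

We construct sets $[n] = W_d \supseteq W_{d-1} \supseteq \dotsb \supseteq W_0$, assigning a value in $\{0,1\}$ to each variable as its index is removed. We maintain two properties: after the variables outside $W_k$ have been assigned, the polynomials $f_i$ with $i \in W_k$ have degree at most $k$, and their common zeros in $\{0,1\}^{W_k}$ have density at least $\delta$.

Given $W_k$ with $k \ge 1$, choose a maximal family of pairs $(i,A_i)$ in which the indices $i \in W_k$ are distinct, the sets $A_i \subseteq W_k$ are disjoint and of size $k$, and $\prod_{j \in A_i}y_j$ occurs in $f_i$. By Lemma~\ref{disjoint} there are at most $4^k\lambda\ln(1/\delta)$ pairs. Obtain $W_{k-1}$ by removing all these indices $i$ and sets $A_i$. By averaging, the removed variables can be assigned so that the density of common zeros remains at least $\delta$. By maximality, for each $i \in W_{k-1}$, every monomial of degree $k$ in $f_i$ contains a removed variable. Both properties thus hold for $W_{k-1}$.

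If $i \in W_0$, then $f_i$ has become constant although $y_i$ is unassigned, contrary to (\ref{form}). So $W_0$ is empty, and
\[ n \le \sum_{k=1}^d (k+1)4^k\lambda\ln(1/\delta) \le \tfrac43(d+1)4^d\lambda\ln(1/\delta). \]
The theorem follows because $\tfrac43\ln 2<1$.
\end{proof}

\section{Large Alphabets}

The \emph{minrank} $\minrk_{\bF}(G)$ is the least rank of a matrix over $\bF$ that is supported on $G$ and has no zero on its diagonal. We write $\overline\bF$ for the algebraic closure of $\bF$. The following bound holds for every graph.

\begin{theorem}\label{large}
Let $G$ be a graph on $[n]$, let $S \subseteq \bF$ have finite size $q > d \ge 1$, and let $r = \minrk_{\overline\bF}(G)$. A system of degree $d$ on $G$ over $\bF$ has at most $d^rq^{n-r}$ fixed points in $S^n$.
\end{theorem}
\begin{proof}
For an algebraic set $V \subseteq \overline\bF^{\,n}$ and a positive integer $a$, let
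\[ \Phi_a(V) = \sum_Z \deg(Z)\,a^{\dim Z}, \]
where $Z$ ranges over the irreducible components of $V$. Suppose that a polynomial of degree at most $a$ does not vanish identically on $Z$. By B\'ezout's inequality [\ref{heintz}], the components of its zero set in $Z$ have total degree at most $a\deg Z$, and each has dimension $\dim Z-1$. Hence imposing an equation of degree at most $a$ never increases $\Phi_a$.

Let $V$ be the set of all fixed points over $\overline\bF$. It is defined by equations of degree at most $d$, so $\Phi_d(V) \le d^n$. The finite set $V \cap S^n$ is cut out of $V$ by the equations $\prod_{s \in S}(x_i-s)=0$, so $|V\cap S^n| \le \Phi_q(V)$.

At every point, the Jacobian matrix of the polynomials $x_i-p_i$ is supported on $G$ and has all diagonal entries equal to $1$. Its rank is thus at least $r$. At a point of $V$ its kernel contains the tangent space of $V$, so every component of $V$ has dimension at most $n-r$. Since $q>d$, we conclude that
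\[ |V \cap S^n| \le \Phi_q(V) \le (q/d)^{n-r}\,\Phi_d(V) \le d^rq^{n-r}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{generic} we may assume that $G$ is $\lambda$-generic. Consider a code of length $\ell$ and degree at most $d$. Its encoder takes some value $b$ on a proportion at least $2^{-\ell}$ of $S^n$, and all these words are fixed points of the system $(p_{b,1},\dotsc,p_{b,n})$. Theorem~\ref{small} gives $\ell \ge n/((d+1)4^d\lambda)$. If $q>d$, then Theorem~\ref{large} gives
\begin{equation}\label{worst}
\ell \ge \minrk_{\overline\bF}(G)\,\log(q/d),
\end{equation}
and $\minrk_{\overline\bF}(G) \ge n/\lambda$ because a nonzero diagonal is a matching. If $q \le d$, the second bound in the theorem is trivial.
\end{proof}

The argument tolerates errors. If all receivers are simultaneously correct only on a proportion $\gamma$ of $S^n$, then the same bounds hold for $\ell+\log(1/\gamma)$ in place of $\ell$. For $S = \{0,1\}$, it also covers polynomials over any nonzero commutative ring, such as $\bZ/6\bZ$, since we can reduce the decoding equations modulo a maximal ideal.

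\section{Decoders of Higher Degree}\label{last}

Every function on $S^n$ is a polynomial of degree at most $(q-1)n$, so unrestricted codes are the codes of that degree. Theorem~\ref{main} stops short of them in two ways. First, an $\bF_2$-linear code on blocks of $t$ bits has degree at most $q/2$ over the field of order $q = 2^t$. For such codes (\ref{worst}) bounds the length by $\Omega(n/\log n)$, but says little about the rate when $t$ is large. Second, for binary codes the factor $4^d$ makes the bound trivial once $d$ reaches $\tfrac12\log n$. This factor comes from decoupling and from the chance that a monomial vanishes, and we suspect that it is far from the truth.

\begin{conjecture}
There is a constant $C$ such that, if $G$ is a $\lambda$-generic graph on $[n]$, then every system of degree $d$ on $G$ has at most $2^{\,n-n/(Cd^C\lambda)}$ fixed points in $\{0,1\}^n$.
\end{conjecture}

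With Theorem~\ref{generic}, this would give polynomial lower bounds for binary index codes for $G(n,1/2)$ in all degrees up to a small power of $n$.

\section*{References}

\newcounter{refs}
\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{abgmm}
N. Alon, I. Balla, L. Gishboliner, A. Mond and F. Mousset,
The minrank of random graphs over arbitrary fields,
Israel J. Math. 235 (2020), 63--77.

\item\label{bbjk}
Z. Bar-Yossef, Y. Birk, T. S. Jayram and T. Kol,
Index coding with side information,
IEEE Trans. Inform. Theory 57 (2011), 1479--1494.

\item\label{bk}
Y. Birk and T. Kol,
Coding on demand by an informed source (ISCOD) for efficient broadcast of different supplemental data to caching clients,
IEEE Trans. Inform. Theory 52 (2006), 2825--2830.

\item\label{bollobas}
B. Bollob\'as,
The chromatic number of random graphs,
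Combinatorica 8 (1988), 49--55.

\item\label{ctv}
K. P. Costello, T. Tao and V. Vu,
Random symmetric matrices are almost surely nonsingular,
Duke Math. J. 135 (2006), 395--413.

\item\label{edmonds}
J. Edmonds,
Minimum partition of a matroid into independent subsets,
J. Res. Nat. Bur. Standards Sect. B 69B (1965), 67--72.

\item\label{grw}
A. Golovnev, O. Regev and O. Weinstein,
The minrank of random graphs,
IEEE Trans. Inform. Theory 64 (2018), 6990--6995.

\item\label{hl}
I. Haviv and M. Langberg,
On linear index coding for random graphs,
Proc. IEEE International Symposium on Information Theory (2012), 2231--2235.

\item\label{heintz}
J. Heintz,
Definability and fast quantifier elimination in algebraically closed fields,
Theoret. Comput. Sci. 24 (1983), 239--277.

\item\label{ls}
E. Lubetzky and U. Stav,
Nonlinear index coding outperforming the linear optimum,
IEEE Trans. Inform. Theory 55 (2009), 3544--3551.

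\item\label{nelson}
P. Nelson,
Almost all matroids are nonrepresentable,
Bull. Lond. Math. Soc. 50 (2018), 245--248.

\item\label{odlyzko}
A. M. Odlyzko,
On subspaces spanned by random selections of $\pm1$ vectors,
J. Combin. Theory Ser. A 47 (1988), 124--133.

\item\label{rv}
A. Razborov and E. Viola,
Real advantage,
ACM Trans. Comput. Theory 5 (2013), Article 17.

\item\label{rbg}
L. R\'onyai, L. Babai and M. K. Ganapathy,
On the number of zero-patterns of a sequence of polynomials,
J. Amer. Math. Soc. 14 (2001), 717--735.

\end{list}

\end{document}
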